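# Extremal eigenvalues and mixing times of graphs with a prescribed maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put $c_\Delta=\Delta-1$ for odd $\Delta$ and $c_\Delta=2(\Delta-2)$ for even $\Delta$. For fixed $\Delta\ge3$ and every $j=o(n)$, we prove that the maximum $j$th adjacency eigenvalue of a connected nonregular graph of order $n$ and maximum degree $\Delta$ is
$$\Delta-(1+o(1))\frac{c_\Delta\pi^2j^2}{4n^2}.$$
The case $j=1$ is the recently settled conjecture of Liu. We also determine which upper bounds on the gaps $\Delta-\lambda_j$ can hold simultaneously. For regular graphs of unrestricted degree $d$, we extend the Aldous–Fill bound to every fixed eigenvalue and to the distribution of the random walk. The optimal constant in $1-\lambda_j/d\ge(\gamma_j-o(1))/n^2$ is $\gamma_j=\min\{\pi^2j^2/6,(j+1)^2\}$, so cubic graphs are extremal only for $j\le3$. A sharp comparison with reflected Brownian motion gives the asymptotic maximum mixing time of a regular graph.

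## 1. Introduction and main results

Graphs are finite and simple unless we say otherwise. We denote the adjacency eigenvalues of a graph $G$ of order $n$ by $\lambda_1(G)\ge\dots\ge\lambda_n(G)$. For $\Delta\ge3$, let $\mathcal C(n,\Delta)$ consist of the connected nonregular graphs with $n$ vertices and maximum degree $\Delta$, and put
$$\lambda_j(n,\Delta):=\max_{G\in\mathcal C(n,\Delta)}\lambda_j(G),\qquad c_\Delta:=\begin{cases}\Delta-1,&\Delta\text{ odd},\\ 2(\Delta-2),&\Delta\text{ even}.\end{cases}$$

Lower bounds on $\Delta-\lambda_1(n,\Delta)$ go back to Stevanović [17] and were sharpened by Cioabă [6] and by Liu, Shen and Wang [12], among others. Liu [13] conjectured that, for fixed $\Delta$,
$$\Delta-\lambda_1(n,\Delta)=(1+o(1))\frac{c_\Delta\pi^2}{4n^2},\tag{1}$$
and verified this for $\Delta=3,4$. Huang and Yang [10] proved the odd case by means of effective resistance; see also Fan, Kang and Chen [8]. Proofs for all $\Delta$ were given by Zhu [18] and by Cha and Shan [5]. Our first theorem covers the whole upper edge of the spectrum.

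**Theorem 1.** *For each fixed $\Delta\ge3$, as $n/j\to\infty$,*
$$\Delta-\lambda_j(n,\Delta)=(1+o(1))\frac{c_\Delta\pi^2j^2}{4n^2}.$$

It comes from a description of the joint behavior of the gaps. A *$\Delta$-network* is a finite connected metric graph $\Gamma$ with a root vertex, in which each edge has a *width* $k\in\{1,2\}$ and *conductivity* $\kappa=k(\Delta-k)$. Loops and parallel edges are allowed. For odd $\Delta$ all widths must be $1$, and for even $\Delta$ the widths of the edge ends at each vertex must have even sum. Let $|\Gamma|$ be the total length, and let $\mu_1(\Gamma)\le\mu_2(\Gamma)\le\cdots$ be the eigenvalues of the form
$$\mathcal E_\Gamma(g):=\sum_e\kappa(e)\int_e|g'|^2$$
relative to $\|g\|^2=\int_\Gamma g^2$, on continuous $H^1$ functions vanishing at the root.

**Theorem 2.** *Fix $\Delta\ge3$.*

1. *For each $\varepsilon>0$ there is $\delta>0$ such that every $G\in\mathcal C(n,\Delta)$ admits a $\Delta$-network $\Gamma$ with $|\Gamma|=1$ and*
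$$\Delta-\lambda_j(G)\ge\min\{\delta,\ (1-\varepsilon)\mu_j(\Gamma)/n^2\}\qquad(1\le j\le n).$$
2. *For each $\Delta$-network $\Gamma$ with $|\Gamma|=1$ there are graphs $G_n\in\mathcal C(n,\Delta)$ such that $\limsup_n n^2(\Delta-\lambda_j(G_n))\le\mu_j(\Gamma)$ for every $j$.*

Thus the bounds $n^2(\Delta-\lambda_j)\le\theta_j+o(1)$, $1\le j\le J$, can be met simultaneously if and only if, for every $\varepsilon>0$, some $\Delta$-network of length one has $\mu_j\le\theta_j+\varepsilon$ for all $j\le J$.

The counterpart of (1) for regular graphs is the conjecture of Aldous and Fill [3] that every connected regular graph of order $n$, whatever its degree $d$, satisfies $1-\lambda_2/d\ge(2\pi^2/3-o(1))/n^2$. It was proved by Zhu [18] and by Abdi and Ghorbani [1]. For the other eigenvalues, Lyons and Oveis Gharan [15] obtained a lower bound of order $j^2/n^2$. We find the sharp bound, whose extremal graphs change at $j=4$.

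**Theorem 3.** *Fix $j\ge2$ and put $\gamma_j:=\min\{\pi^2j^2/6,\ (j+1)^2\}$. Every connected $d$-regular graph $G$ of order $n$ satisfies*
$$1-\frac{\lambda_j(G)}d\ge\frac{\gamma_j-o(1)}{n^2},$$
*uniformly in $d$. Along even $n$, the bound is attained by cubic graphs if $j\le3$, and by graphs of degree $n/(j+1)+O(1)$ if $j\ge4$.*

The Aldous–Fill conjecture is motivated by mixing times, but the spectral gap does not determine them. We therefore compare the distributions themselves. Let $X_T$ be the simple random walk with jump rate one, and let $p_T(x,y)$ be its transition probability. Put
$$W(z,s):=z+\frac2\pi\sum_{m\ge1}\frac{\sin(m\pi z)}m\,e^{-m^2\pi^2s}\qquad(0\le z\le1,\ s>0).$$
This is the distribution function at time $s$ of Brownian motion with generator $d^2/dz^2$, reflected in $[0,1]$ and started at $0$.

**Theorem 4.** *Fix $t>0$. Put $\alpha=2/3$ for even $n$ and $\alpha=1$ for odd $n$. Uniformly over all connected regular graphs of order $n$, all vertices $x$ and all vertex sets $S$,*
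$$\mathbb P_x(X_{tn^2}\in S)\le W(|S|/n,\alpha t)+o(1).$$
*For graphs of a fixed degree $d\ge3$, the same holds with $\alpha=c_d/d$. In each case there are graphs attaining the bound for all sizes of $S$.*

For $0<\varepsilon<1$, define $s_\varepsilon$ by $\max_z(W(z,s_\varepsilon)-z)=\varepsilon$.

**Corollary 5.** *Let $\alpha$ and the corresponding class of graphs be as in Theorem 4.*

1. *The maximum total variation $\varepsilon$-mixing time is $(s_\varepsilon/\alpha+o(1))n^2$. For the lazy discrete-time walk it is asymptotically twice as large.*
2. *The maximum of $n\,p_{tn^2}(x,y)$ is $1+2\sum_{m\ge1}e^{-m^2\pi^2\alpha t}+o(1)$.*
3. *For fixed $d\ge3$, the supremum of $p_T(x,y)$ over all infinite connected $d$-regular graphs is $(1+o(1))\sqrt{d/(\pi c_dT)}$ as $T\to\infty$.*

For example, the largest lazy $1/4$-mixing time of a connected regular graph of large even order is about $0.285n^2$.

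We take the two-terminal resistance bounds behind (1) from [1, 5, 10]. Such a bound controls one function at a time, through its level sets. To control many eigenfunctions together, we decompose an arbitrary graph into two-terminal pieces and junctions of small total radius, independently of any function. The Euler tour argument for metric graphs is due to Nicaise [16] and Kurasov and Naboko [11]. Tracking the largest mass carried by a set of given size is an idea from parabolic symmetrization [4] and from Lovász and Simonovits [14].

## 2. Preliminaries

For a connected loopless multigraph $X$ with Laplacian $L$, put $\mathcal E_X(y):=\sum_{uv\in E(X)}(y_u-y_v)^2=y^{\mathsf T}Ly$. The *effective resistance* $R(s,t)$ is the least constant for which
$$(y_s-y_t)^2\le R(s,t)\,\mathcal E_X(y)\tag{2}$$
holds for all $y$. Equality is attained by some $y$ with $0=y_s\le y\le y_t=1$, and identifying vertices does not increase $R(s,t)$; see [7].

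Following [10], we associate with $G\in\mathcal C(n,\Delta)$ the multigraph $H$ in which a new vertex $v_0$ is joined to each $v$ by $\Delta-d_G(v)$ edges. Functions on $V(G)$ are extended by $f(v_0)=0$. If instead $G$ is connected and $\Delta$-regular, we put $H=G$, let $v_0$ be any vertex, and impose no condition on $f$. In both cases $\Delta-\lambda_j(G)$ is the $j$th smallest eigenvalue of $\mathcal E_H$ on $\mathbb R^{V(G)}$. If $\Delta$ is even, all degrees of $H$ are even, and hence so are the sizes of its edge cuts.

We use the following known results.

**Lemma 6.** *Let $\Delta\ge3$.*

1. ([1, Theorem 5.3]) *In a connected simple graph of order $n$ and minimum degree at least $\Delta$, any two vertices satisfy $R(s,t)\le n/(\Delta-1)-1$.*
2. ([5, Lemma 3.2], based on [2]) *Let $\Delta$ be even. Suppose that a connected loopless multigraph has two vertices $s,t$ of even degree, and $N$ further vertices which have degree $\Delta$ and induce a simple graph. Then $R(s,t)\le(N+d(s)+d(t)+2\Delta-1)/(2(\Delta-2))$.*

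**Lemma 7** (Friedlander [9]). *On a connected metric graph $\Gamma$ with no root condition, the $j$th smallest eigenvalue of $\int|g'|^2$ is at least $\pi^2j^2/(4|\Gamma|^2)$ for every $j\ge2$.*

**Lemma 8** ([3, Proposition 6.18]; see also [15]). *There is an absolute constant $C_1$ such that $p_T(x,y)\le C_1\max\{T^{-1/2},1/n\}$ on every connected regular graph of order $n$.*

The operator $(L/d)e^{-TL/(2d)}$ has norm at most $2/T$. Placing it between $p_{T/4}(x,\cdot)$ and $p_{T/4}(y,\cdot)$ gives
$$|\partial_Tp_T(x,y)|\le\frac2T\max_vp_{T/2}(v,v).\tag{3}$$
Every ball in an infinite connected $d$-regular graph is an induced subgraph of a finite connected $d$-regular graph. Letting the radius grow transfers our upper bounds on $p_T$ to infinite graphs.

The function $W$ solves $W_s=W_{zz}$ with boundary values $0,1$ and initial value $1$. Hence $1-W(z,s)$ is the probability that Brownian motion started at $z$ has left $(0,1)$ through $0$ by time $s$. In particular, $W\ge z$, and $W_s=W_{zz}<0$ for $0<z<1$. The next estimate is needed for dense graphs.

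**Lemma 9.** *If $0<h\le\min\{z,1-z\}$ and $s>0$, then*
$$2W(z,s)-W(z-h,s)-W(z+h,s)\ge\frac{8h^2}{\pi^2}|W_{zz}(z,s)|.$$

*Proof.* Set $W=1$ at negative times, and put $A(s):=(W(z-h,s)+W(z+h,s))/2$. This function is nonincreasing. Let $\sigma$ be the exit time from $(z-h,z+h)$. It is independent of the side of exit, so $W(z,s)=\mathbb EA(s-\sigma)$. Moreover,
$$\mathbb Ee^{-u\sigma}=\frac1{\cosh(h\sqrt u)}=\prod_{m\ge1}\Big(1+\frac{4h^2u}{(2m-1)^2\pi^2}\Big)^{-1}.$$
Thus $\sigma$ is the sum of an exponential variable of rate $\rho=\pi^2/(4h^2)$ and an independent continuous variable $\sigma'\ge0$. Differentiating the convolution with the exponential density gives
$$W_s(z,s)=\rho\big(\mathbb EA(s-\sigma')-W(z,s)\big)\ge\rho\big(A(s)-W(z,s)\big),$$
which is the assertion. ∎

We close this section with the constructions. A *bead of width $k$* consists of four cliques of orders $1,k,\Delta-k,1$, with consecutive cliques completely joined. A *chain* is formed by identifying the last vertex of each bead with the first vertex of the next; such chains appear in [1, 2, 13, 18]. Let $\xi$ take the values $0,\Delta-k,\Delta-k+1,\Delta+1$ on the cliques of the first bead, and increase by $\Delta+1$ from bead to bead. Then $L\xi=0$ except at the two ends. Each bead contributes $\Delta+1$ vertices and energy $k(\Delta-k)(\Delta+1)$. For odd $\Delta$ we take $k=1$ and append a pendant edge at the last vertex, along which $\xi$ is constant. Both ends then lack $\Delta-1$ edges. For even $\Delta$, the ends lack $\Delta-k$ and $k$ edges.

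Given a $\Delta$-network $\Gamma$ of length one, replace each edge $e$ by a chain of the same width with $|e|n+O(1)$ vertices. The chain ends at a vertex of $\Gamma$ lack an even number $2b$ of edges in total. Take a $\Delta$-regular circulant of bounded order, delete $b$ disjoint edges outside a Hamilton cycle, and join their endpoints to the chain ends so that all degrees become $\Delta$. By adjusting the order of one circulant, we obtain a connected $\Delta$-regular graph $G_n(\Gamma)$ of order $n$ whenever $n$ is large and $n\Delta$ is even. If $\Gamma$ is a single edge of conductivity $c_\Delta$, we call it a *necklace*. A one-way infinite necklace is defined in the same way.

## 3. Resistance estimates

We first remove the terminal degrees from Lemma 6. The second part uses the operation in the proof of [10, Theorem 11].

**Lemma 10.** *Let $X$ be a connected loopless multigraph with terminals $s,t$ and $N$ further vertices, which have degree $\Delta$ and induce a simple graph. Then $R(s,t)\le N/(\Delta-1)+4$. If $\Delta$, $d(s)$ and $d(t)$ are even, then also $R(s,t)\le N/(2(\Delta-2))+(\Delta+1)^2$.*

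*Proof.* We may assume that $s$ and $t$ are nonadjacent, since otherwise $R(s,t)\le1$. Replace each terminal by a copy of $K_{\Delta+1}$, sending parallel edges to distinct vertices of the copy. This does not decrease the resistance, and Lemma 6(1) gives the first bound.

For the second, fix a shortest $s$–$t$ path. Suppose that a terminal $\tau$ has edges $\tau a,\tau b$ off this path, with $a,b$ distinct and nonadjacent. Replace them by $ab$, and keep the component containing the path. If $0=y_s\le y\le y_t=1$, then $(y_a-y_b)^2\le(y_a-y_\tau)^2+(y_b-y_\tau)^2$, so the resistance does not decrease. The terminal degrees remain even. When no further step is possible, the edges at $\tau$ off the path end in a clique, of order $r$ say. Hence $d(\tau)\le1+r(\Delta+1-r)\le1+(\Delta+1)^2/4$, and Lemma 6(2) gives the bound. ∎

Given a function $y$ on a graph, label the vertices so that $y_1\ge\dots\ge y_n$, and put
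$$\Phi_i:=\sum_{p\le i}(Ly)_p=\sum_{pq\in E,\ p\le i<q}(y_p-y_q).$$
The following is a form of the level contraction of [10].

**Lemma 11.** *In a connected $d$-regular graph with $d\ge2$, and with the convention $c_2=2$,*
$$y_b-y_{b+\ell}\le\Big(\frac\ell{c_d}+(d+1)^2\Big)\max_{b\le i<b+\ell}\Phi_i.$$

*Proof.* For $d=2$, sum the inequalities $2(y_i-y_{i+1})\le\Phi_i$. For $d\ge3$, contract the vertices with labels at most $b$ to one terminal, and those with labels at least $b+\ell$ to another. Let $\bar y$ be $y$ truncated to $[y_{b+\ell},y_b]$. Since $(\bar y_p-\bar y_q)^2\le|\bar y_p-\bar y_q||y_p-y_q|$, we have $\mathcal E(\bar y)\le\sum_{b\le i<b+\ell}(y_i-y_{i+1})\Phi_i$. Now apply (2) and Lemma 10. ∎

For the rest of this section, $G$ either belongs to $\mathcal C(n,\Delta)$ or is connected and $\Delta$-regular of order $n$, and $H$ is associated with $G$. The next lemma is the main structural step.

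**Lemma 12.** *For every integer $M\ge2$ there are a positive integer $a\le3M^M$ and a partition of $V(H)$ into connected sets, called junctions and strands, with the following properties.*

1. *The junctions are $B_0,\dots,B_m$, where $m\le315n/(\Delta Ma)$. There are at most $m$ strands.*
2. *Each junction $B$ has a center $z_B$, joined to every vertex of $B$ by a path in $B$ of length less than $2a$. The center of $B_0$ is $v_0$.*
3. *Each strand $S$ is adjacent to exactly two junctions $B,B'\ne B_0$ and to no other strand. Each junction is adjacent to at most two strands.*
4. *Every vertex of $S$ is joined to $z_B$ and to $z_{B'}$ by paths in $B\cup S\cup B'$ of length at most $(M+2)a$.*

*Proof.* Start with $\mathcal T_0=\{v_0\}$. Given the tree $\mathcal T_{i-1}$, choose a vertex farthest from it and a shortest path $P_i$ from that vertex to $\mathcal T_{i-1}$, and put $\mathcal T_i=\mathcal T_{i-1}\cup P_i$. Let $b_i\in\mathcal T_{i-1}$ be the *base* of $P_i$, and let $\ell_i$ be its length. Then $\ell_1\ge\ell_2\ge\cdots$. The *position* of a vertex of $P_i$ is its distance from $b_i$, which is also its distance from $\mathcal T_{i-1}$.

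The vertices in positions $3,6,9,\dots$ on all these paths have pairwise disjoint closed neighborhoods, each consisting of $\Delta+1$ vertices of $G$. Therefore
$$\sum_{\ell_i\ge3}\ell_i\le5\sum_i\lfloor\ell_i/3\rfloor\le\Lambda:=5n/\Delta.$$
For some $r\in\{M,M^2,\dots,M^M\}$, the lengths in $(r,Mr]$ have sum at most $\Lambda/M$. At most $\Lambda/(Mr)$ lengths exceed $Mr$. Thus the number $p$ of paths with $\ell_i>r$ satisfies
$$p\le\frac{2\Lambda}{Mr}.$$
Every vertex is within distance $r$ of $\mathcal T_p$. Choose a breadth-first spanning forest with root set $V(\mathcal T_p)$, and let $\pi(v)$ be the root of $v$. Put $a:=2r+1$. Then $\pi(u)$ and $\pi(v)$ are within distance $a$ for every edge $uv$.

For $i\le p$, divide $P_i-b_i$ into consecutive *blocks* of $a$ vertices, the last possibly shorter. Mark the last block and every $M$th block of each path. Also mark every block containing a vertex within distance $2a$ of one of $b_1,\dots,b_p$.

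To count blocks of the latter kind, set aside the first four blocks of each path and fix a base. Two vertices within distance $2a$ of this base are within distance $4a$ of each other. If both have positions greater than $4a$, they lie on the same path, and their positions differ by at most $4a$. Each base thus accounts for at most five further blocks. The number of marked blocks is therefore
$$m\le10p+\frac{\Lambda}{Ma}\le\frac{21\Lambda}{Mr}\le\frac{315n}{\Delta Ma}.$$

Let the junctions be $\pi^{-1}(v_0)$ and the preimages of the marked blocks, centered at $v_0$ and at the first vertices of the blocks. Let the strands be the preimages of the maximal runs of unmarked blocks. The first and last blocks of every path are marked. So each run has fewer than $M$ blocks and lies between two marked blocks of its path. This proves (1), (2) and (4).

For (3), let $uv$ be an edge with $\pi(u)$ in an unmarked block of $P_i$. The position of $\pi(u)$ exceeds $2a$, so $\pi(v)\notin\mathcal T_{i-1}$. If $\pi(v)\in P_{i'}-b_{i'}$ with $i'>i$, then its position is at most $a$. The base $b_{i'}$ would then be within distance $2a$ of $\pi(u)$, which is impossible. Hence $\pi(v)$ lies on $P_i$, in the block of $\pi(u)$ or in a neighboring block. ∎

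We now replace each strand by a single metric edge.

**Proposition 13.** *For each $\varepsilon>0$ there are a connected metric graph $\Gamma$ with conductivities, a number $K$, and a linear map $f\mapsto g$ from $\mathbb R^{V(G)}$ to continuous piecewise linear functions on $\Gamma$, such that*
$$|\Gamma|\le(1+\varepsilon)n,\qquad\mathcal E_\Gamma(g)\le\mathcal E_H(f),\qquad\|f\|\le\|g\|+K\sqrt{\mathcal E_H(f)}.\tag{4}$$

*(a) If $G\in\mathcal C(n,\Delta)$, then $\Gamma$ is a $\Delta$-network, $g$ vanishes at its root, and $K$ depends only on $\Delta$ and $\varepsilon$.*

*(b) If $G$ is regular, then all conductivities equal $\Delta-1$, and $K/\sqrt n$ is bounded in terms of $\varepsilon$ alone.*

*Proof.* Apply Lemma 12, with $M$ to be chosen. For a strand $S$ between $B$ and $B'$, take the edges meeting $S$ and contract $B,B'$ to terminals. Let $R_S$ be the resulting resistance. For even $\Delta$, the two terminal degrees have the same parity. In case (a), put $k_S=2$ if $\Delta$ and these degrees are even. In all other cases put $k_S=1$. By Lemma 10,
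$$R_S\le\frac{|S|}{k_S(\Delta-k_S)}+C_0,\tag{5}$$
where $C_0=(\Delta+1)^2$ in case (a) and $C_0=4$ in case (b).

Delete the strands from $H$, and call the components *hubs*. Each hub is a union of junctions, and the centers of two adjacent junctions are joined by a path of length less than $4a$. Hence there is a forest $F\subseteq H$ with at most $4am$ edges, which has one tree in each hub and contains all the centers.

Build $\Gamma$ on $V(F)$, with root $v_0$, from three kinds of edges:

- each edge of $F$, with length $6\Delta$;
- for each strand $S$, an edge $z_Bz_{B'}$ with width $k_S$ and length $|S|+2\Delta(C_0+12a)$;
- for each junction $B$ meeting $V(G)$, a loop at $z_B$ with width $1$ and length $|B\cap V(G)|$.

The edges of $F$ get width $1$, except in case (a) with $\Delta$ even. There an even number of edges of $H$ leave each hub, so the strand ends at each tree of $F$ have even total width. Give an edge of this tree width $1$ if the strand ends on one side of it have odd total width, and width $2$ otherwise. This makes $\Gamma$ a $\Delta$-network. In all cases,
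$$|\Gamma|\le n+(48+2C_0)\Delta am\le\Big(1+\frac{315(48+2C_0)}M\Big)n.$$
Choose $M$, depending only on $C_0$ and $\varepsilon$, so that this is at most $(1+\varepsilon)n$.

Let $g$ equal $f$ on $V(F)$ and be linear on each edge. Write $\mathcal E_B$ for the energy of $f$ inside $B$, and $\mathcal E_S$ for its energy on the edges meeting $S$. On $B$ we have $|f-f(z_B)|\le\sqrt{2a\mathcal E_B}$. If $\max_Bf<\min_{B'}f$, truncating $f$ to the interval between these values and using (2) bounds their difference by $\sqrt{R_S\mathcal E_S}$. The same holds with $B,B'$ interchanged. Consequently,
$$\big(f(z_B)-f(z_{B'})\big)^2\le\Big(\sqrt{2a\mathcal E_B}+\sqrt{R_S\mathcal E_S}+\sqrt{2a\mathcal E_{B'}}\Big)^2\le(R_S+12a)\Big(\mathcal E_S+\frac{\mathcal E_B+\mathcal E_{B'}}3\Big).$$
All conductivities are at most $2\Delta$. By (5), the energy of $g$ on the edge representing $S$ is therefore at most $\mathcal E_S+(\mathcal E_B+\mathcal E_{B'})/3$. On an edge $uv$ of $F$ it is at most $(f_u-f_v)^2/3$, and on the loops it is zero. By Lemma 12(3), each edge of $H$ is charged a total weight of at most one. Hence $\mathcal E_\Gamma(g)\le\mathcal E_H(f)$.

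Finally, assign to the vertices $v\in V(G)$ disjoint unit segments $I_v$, each on the edge representing the junction or strand of $v$. On $I_v$, the function $g$ lies between the values of $f$ at one or two centers. These centers are joined to $v$ by the paths of Lemma 12, which have length at most $\rho:=(M+2)a$. Thus $(f_v-g)^2$ is bounded on $I_v$ by $\rho$ times the energy of $f$ on those paths. In case (a), no such path has $v_0$ as an internal vertex, so each edge serves at most $2\Delta^{\rho+1}$ vertices. In case (b), it serves at most $n$. The triangle inequality in $L^2(\bigcup_vI_v)$ completes (4), with $K^2=2\rho\Delta^{\rho+1}$ or $K^2=\rho n$, respectively. ∎

## 4. Asymptotic spectral gaps

Put $\theta:=\Delta-\lambda_j(G)$, and suppose that $K\sqrt\theta<1$. On the span of the first $j$ eigenvectors of $G$, (4) gives $\|g\|\ge(1-K\sqrt\theta)\|f\|$. The min–max principle yields
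$$\theta\ge(1-K\sqrt\theta)^2\mu_j(\Gamma),\tag{6}$$
where in case (b) the eigenvalue $\mu_j(\Gamma)$ is taken without the root condition.

*Proof of Theorem 2.* Rescaling $\Gamma$ to length one multiplies its eigenvalues by $|\Gamma|^2$. Part (1) therefore follows from (6) by applying Proposition 13(a) with $\varepsilon/4$ and choosing $\delta$ with $K\sqrt\delta\le\varepsilon/4$.

For (2), take $G_{n'}(\Gamma)$ with $n'\in\{n-1,n-2\}$ even. Delete an edge of the Hamilton cycle in the circulant at the root, and attach a path with $n-n'$ new vertices to one of its endpoints. The result lies in $\mathcal C(n,\Delta)$.

Let $g$ be a unit function in the span of the first $j$ eigenfunctions of $\Gamma$. Map each circulant to its vertex of $\Gamma$, the added path to the root, and each chain to its edge by rescaling $\xi$. Let $f$ be the pullback of $g$. It vanishes at every vertex of degree less than $\Delta$. As $g$ is smooth on each edge, Riemann sums give $\|f\|^2=(1+o(1))n$ and $\mathcal E_H(f)=(\mathcal E_\Gamma(g)+o(1))/n$, uniformly in $g$. The min–max principle proves (2). ∎

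*Proof of Theorem 1.* Let $\Gamma$ be a $\Delta$-network of length one. Replace each edge of conductivity $c_\Delta$ by two parallel edges of half its length, each carrying a compressed copy of $g$. This preserves $\int g^2$ and multiplies $\int|g'|^2$ on that edge by four. The remaining edges have conductivity $\Delta-1\ge c_\Delta/4$. All degrees are now even. An Euler tour from the root turns $g$ into a function $\tilde g$ on $[0,1]$ that vanishes at both ends and satisfies
$$\int\tilde g^2=\|g\|^2,\qquad\frac{c_\Delta}4\int|\tilde g'|^2\le\mathcal E_\Gamma(g).$$
Hence $\mu_j(\Gamma)\ge c_\Delta\pi^2j^2/4$, and Theorem 2(1) gives the lower bound on the gap.

For the upper bound, put $q:=\lfloor n/j\rfloor-1$. Take $j$ copies of a graph attaining $\lambda_1(q,\Delta)$, together with a path on $n-jq\ge j$ vertices. Join a vertex of degree less than $\Delta$ in the $i$th copy to the $i$th vertex of the path. The resulting graph belongs to $\mathcal C(n,\Delta)$. Interlacing gives $\lambda_j(n,\Delta)\ge\lambda_1(q,\Delta)$, and (1) completes the proof. ∎

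The dense case of Theorem 3 reduces to an inequality for weighted trees.

**Lemma 14.** *Let $\mathcal T$ be a tree with at least $j$ vertices, carrying masses $m_v\ge1$ of sum $Z$. Let $\mu$ be the $j$th smallest eigenvalue of $\mathcal E_{\mathcal T}(g)$ relative to $\sum_vm_vg_v^2$. Then $Z^2\mu\ge8$ if $j=2$, and $Z^2\mu\ge\gamma_j$ if $j\ge3$.*

*Proof.* Let $j=2$. Order an eigenfunction as $g_1\ge g_2\ge\cdots$, put $\delta_i=g_i-g_{i+1}$, and let $t_i$ be the mass of the first $i$ vertices. Some edge leaves this set, and $g$ has mean zero. Therefore
$$\delta_i\le\mu\sum_{p\le i}m_pg_p=\mu\sum_q\delta_q\,\frac{\min\{t_i,t_q\}\,(Z-\max\{t_i,t_q\})}Z.$$
The last fraction is the value at $t_q$ of a tent function on $[0,Z]$ with area $t_i(Z-t_i)/2\le Z^2/8$. The points $0,t_1,t_2,\dots,Z$ are at least one apart, so the trapezoid rule bounds the sum of these values by the area. Choosing $\delta_i$ largest gives $Z^2\mu\ge8$.

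Now let $j\ge3$ and $x:=\mu^{-1/2}$. Call a subtree $A$ *slow at $v\in A$* if the form $\mathcal E_A(g)+g_v^2$ has least eigenvalue at most $\mu$. Call it *slow* if this holds for some $v$.

**Claim 1.** *The tree $\mathcal T$ contains $j$ disjoint slow subtrees.*

Root $\mathcal T$. As long as some vertex together with its remaining descendants is slow at that vertex, remove a minimal such subtree. Suppose that $i$ subtrees are removed, with top vertices $v_1,\dots,v_i$, and that $\mathcal T'$ remains. By minimality, the conditions $g_{v_1}=\dots=g_{v_i}=0$ force the Rayleigh quotient on each removed subtree to exceed $\mu$. If $\mathcal T'$ is empty, this gives $i\ge j$. Otherwise, requiring $g$ also to vanish at the root gives $i+1\ge j$. If $i=j-1$, then $\mathcal T'$ must be slow at the parent of $v_i$, since otherwise $j-1$ conditions would force the Rayleigh quotient on $\mathcal T$ to exceed $\mu$. This proves the claim.

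**Claim 2.** *A slow subtree with $s$ vertices and mass $m$ satisfies $m\ge\max\{1,x^2\}$ if $s=1$, $m\ge\max\{2,(x^2+1.38)/2\}$ if $s=2$, and $m\ge1.29x$ if $s\ge3$.*

Let $Q$ be the inverse of the matrix of $\mathcal E_A(g)+g_v^2$. In breadth-first order from $v$, we have $0\le Q_{pq}\le\min\{p,q\}$. Hence $\|Q\|\le\beta_s:=1/(4\sin^2(\pi/(4s+2)))$, the norm of the matrix $(\min\{p,q\})$, and
$$x^2\le\|Q\|+\sum_p(m_p-1)Q_{pp}\le\beta_s+s(m-s).$$
Here $\beta_1=1$, $\beta_2<2.62$, $\beta_3<5.05$, $\beta_4<8.3$, and always $\beta_s\le s(s+1)/2$. For $s\ge3$ we get $\beta_s\le0.6s^2$, and so $x^2\le0.6m^2$. The claim follows.

Since $\pi/\sqrt6<1.283$, it suffices to prove $Z\ge\min\{1.283j,\ j+1\}\,x$. By Claim 2, every slow subtree has mass at least $1.283x$, except possibly in the following two cases.

*Case 1: $0.77<x<1.3$.* Every slow subtree has mass at least $q:=\max\{1,x^2\}$. If $\mathcal T$ has more than $j$ vertices, then $Z\ge(j-1)q+2\ge(j+1)x$. For $x\ge1$, the last inequality reads $(x-1)((j-1)x-2)\ge0$.

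If $\mathcal T$ has exactly $j$ vertices, then $\mu$ is its largest eigenvalue. Take a subpath with three vertices of masses $m_1,m_2,m_3$. The trace for this subpath and Cauchy–Schwarz give
$$2\mu\ge\frac1{m_1}+\frac2{m_2}+\frac1{m_3}\ge\frac{(2+\sqrt2)^2}{m_1+m_2+m_3}.$$
Its mass is thus at least $5.8x^2\ge4x$. Each other vertex is slow and has mass at least $q\ge x$. Again $Z\ge(j+1)x$.

*Case 2: $1.55<x<1.8$.* Every slow subtree has mass at least $2$. If $Z\ge2j+1$, we are done, because $(2j+1)/1.8\ge\min\{1.283j,j+1\}$.

Otherwise the $j$ subtrees partition $\mathcal T$, and each has mass less than $3$. So each is a single vertex, or an edge whose nonzero eigenvalue exceeds $4/3>\mu$. Merge two adjacent subtrees into one part $A$. Imposing mean zero on each of the $j-1$ parts shows that the second eigenvalue of $A$ is at most $\mu$. By the case $j=2$, the mass of $A$ is at least $\sqrt8\,x$. Therefore
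$$Z/x\ge\sqrt8+2(j-2)/1.8\ge\min\{1.283j,\ j+1\}.\qquad∎$$

*Proof of Theorem 3.* Consider a sequence of graphs with $n\to\infty$ and $n^2(1-\lambda_j/d)\to\gamma<\infty$. We pass to subsequences freely and show that $\gamma\ge\gamma_j$. For cycles, $\gamma=2\pi^2\lfloor j/2\rfloor^2\ge\gamma_j$, so assume that $d\ge3$.

If $d=o(n)$, then $K^2\theta=O(d/n)\to0$ in Proposition 13(b). By (6) and Lemma 7,
$$\frac{n^2\theta}d\ge(1-o(1))\frac{d-1}d\cdot\frac{\pi^2j^2}{4(1+\varepsilon)^2}.$$
Letting $\varepsilon\to0$ gives $\gamma\ge\pi^2j^2/6$.

Suppose that $d/n\to\eta>0$. Let $F:V(G)\to\mathbb R^j$ have as coordinates the first $j$ orthogonal eigenvectors, each of squared norm $n$. Then $\sum_{uv\in E}|F(u)-F(v)|^2=O(1)$. The diameter of $G$ is $O(n/d)$, so $F$ is bounded. We may assume that $F(V(G))$ converges in the Hausdorff metric to a set $Y$, and that the empirical measure of $F$ converges to a measure $\nu$.

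For each vertex $v$, all but $O(\sqrt n)$ of its neighbors are mapped within $n^{-1/4}$ of $F(v)$. Thus every point of $Y$ has $\nu$-mass at least $\eta$, and $Y$ is finite. Assign each vertex to the point of $Y$ nearest its image. The quotient graphs are connected, and we may assume that they share a spanning tree $\mathcal T$. For every unit vector $u\in\mathbb R^j$, the function $g(y)=u\cdot y$ satisfies $\int g^2\,d\nu=1$ and $\mathcal E_{\mathcal T}(g)\le\eta\gamma$. With masses $\nu(y)/\eta$, we have $Z=1/\eta$ and $\mu\le\eta^2\gamma$. Lemma 14 gives $\gamma\ge\gamma_j$.

It remains to prove sharpness. Let $\Gamma$ be the star with $j$ edges of length $1/j$, rooted at its center, and let $\Delta=3$. Then $\mu_j(\Gamma)=\pi^2j^2/2$, and the test functions from Theorem 2(2) show that $G_n(\Gamma)$ satisfies $n^2(1-\lambda_j/3)\le\pi^2j^2/6+o(1)$.

For the other value, let $n$ be even and let $d$ be the largest odd integer with $(j+1)(d+2)\le n$. Take $j$ graphs of order $d+2$, each with one vertex of degree $d-1$, and a central graph of order $n-j(d+2)$ with $j$ such vertices. All other degrees are $d$. These almost regular degree sequences have even sums, so the graphs exist, and they are connected because they are dense. Join the first $j$ graphs to the central one by single edges to obtain a $d$-regular graph. The indicators of these $j$ graphs give $d-\lambda_j\le1/(d+2)$. Hence $n^2(1-\lambda_j/d)\le(j+1)^2+o(1)$. ∎

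## 5. Asymptotic mixing time

We prove the comparison at a general length scale $N$, which will also give the result for infinite graphs.

**Proposition 15.** *Consider a sequence of connected $d$-regular graphs of order $n$, and integers $N\le n$ with $N\to\infty$. Suppose that either*

*(a) $d\ge2$ is fixed and $\alpha=c_d/d$, where $c_2=2$; or*

*(b) $d\to\infty$ with fixed parity, $N=n$ and $\alpha=8k/\pi^2$, where $k=1$ for odd $d$ and $k=2$ for even $d$.*

*Then, for fixed $t>0$, we have $\mathbb P_x(X_{tN^2}\in S)\le W(|S|/N,\alpha t)+o(1)$, uniformly in $x$ and in $|S|\le N$.*

*Proof.* Fix $\varepsilon>0$ and $t_0\in(0,t)$. Let $U(i,\tau)$ be the sum of the $i$ largest values of $p_{\tau N^2}(x,\cdot)$, and put
$$V(z,\tau):=W(z,\alpha(\tau-t_0))+\varepsilon\big(1+\tau+z(1-z)\big).$$
We show that, for large $N$, $U(i,\tau)<V(i/N,\tau)$ whenever $0\le i\le N$ and $t_0<\tau\le t$. Letting $\varepsilon,t_0\to0$ then proves the proposition.

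By Lemma 8 and (3), there is $C=C(t_0)$ such that $p_{\tau N^2}$ and $|\partial_\tau p_{\tau N^2}|$ are at most $C/N$ for $\tau\ge t_0$. Thus $U\le\min\{1,Ci/N\}$. The desired inequality therefore holds if $i/N<\varepsilon/C$, if $i/N>1-\varepsilon$, or if $\tau-t_0$ is smaller than a fixed positive constant.

Suppose that it fails along a subsequence. Take the first time $\tau$ at which equality occurs, say at $z=i/N$. The points $(z,\tau)$ stay in a compact subset of $(0,1)\times(t_0,t]$. Put $w:=|W_{zz}(z,\alpha(\tau-t_0))|$. Let $y_1\ge y_2\ge\cdots$ be the values of $Np_{\tau N^2}(x,\cdot)$, and put $\varphi_b:=N\Phi_b/d$.

The probability of the set formed by the first $b$ vertices has derivative $-\varphi_b$ at time $\tau$. Hence $\varphi_0=0$ and
$$|\varphi_b-\varphi_{b'}|\le C|b-b'|/N.\tag{7}$$
Since $\tau$ is the first time of equality, $-\varphi_i\ge V_\tau(z,\tau)$, that is,
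$$\varphi_i\le\alpha w-\varepsilon.\tag{8}$$
For $\ell\le\min\{i,N-i\}$ and $h:=\ell/N$, suppressing the time arguments, we also have
$$\begin{aligned}D_\ell&:=\frac1N\sum_{b=i-\ell+1}^i(y_b-y_{b+\ell})=2U(i)-U(i-\ell)-U(i+\ell)\\&\ge2W(z)-W(z-h)-W(z+h)+2\varepsilon h^2.\end{aligned}\tag{9}$$
If $h\to0$, this gives $D_\ell\ge h^2(w-o(1))$. We shall deduce that $\varphi_i\ge\alpha w-o(1)$, contrary to (8).

*Case 1: $d$ is fixed.* Take $\ell=\lfloor\sqrt N\rfloor$. By Lemma 11 and (7), each term of the sum in (9) is at most $h(\varphi_i/\alpha+o(1))$. Hence $D_\ell\le h^2(\varphi_i/\alpha+o(1))$, as required.

In the remaining cases $d\to\infty$ and $N=n$. Every edge cut has at least $k$ edges, so
$$y_b-y_{b+1}\le\frac{\Phi_b}k=\frac{d\varphi_b}{kn}.\tag{10}$$
The absolute differences of $y$ along the edges at vertex $b$ have sum at most $\Phi_{b-1}+\Phi_b\le2Cd/n$. With $\zeta:=2C\sqrt d/n$, it follows that
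$$\text{at least }d-\sqrt d\text{ terms of the sequence lie within }\zeta\text{ of any given term.}\tag{11}$$

*Case 2: $d\to\infty$ and $d=o(n)$.* Take $\ell=\lfloor\sqrt{dn}\rfloor$, and let $i-\ell<b\le i$. Starting at $y_b$, pass repeatedly to the largest value that is more than $2\zeta$ below the current one. By (11), at most $\ell/(d-\sqrt d)+2$ of the chosen values lie in $[y_{b+\ell},y_b]$. By (7) and (10), each step in this interval has size at most $(d/n)(\varphi_i/k+o(1))$. Thus $y_b-y_{b+\ell}\le h(\varphi_i/k+o(1))$. Now (9) gives $\varphi_i\ge kw-o(1)\ge\alpha w-o(1)$.

*Case 3: $d/n$ tends to a positive limit.* Cut the sequence $(y_b)$ wherever consecutive terms differ by more than $\zeta$. By (11), every resulting group has at least $d-\sqrt d$ terms. The selection used in Case 2 shows that $y$ varies by $O(\zeta)=o(1)$ within each group.

There must be a cut $q$ with $|q-i|=o(n)$. Otherwise $D_\ell=o(1)$ along a subsequence for some $\ell$ of order $n$, contradicting the term $2\varepsilon h^2$ in (9). Take $\ell=\lceil d-\sqrt d\rceil-|q-i|$. All terms in (9) then belong to the two groups adjacent to $q$, and $h=d/n+o(1)$. By (7) and (10),
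$$D_\ell=h(y_q-y_{q+1})+o(1)\le h^2\varphi_i/k+o(1).$$
On the other hand, (9) and Lemma 9 give $D_\ell\ge8h^2w/\pi^2$. Therefore $\varphi_i\ge\alpha w-o(1)$.

Every sequence has a subsequence falling under one of these cases, so the proof is complete. ∎

The next lemma, a standard homogenization argument, shows that necklaces attain the bound.

**Lemma 16.** *Fix $d\ge3$ and $t>0$, and put $\alpha=c_d/d$. Start the walk at the first chain vertex of a $d$-regular necklace, and extend $\xi$ constantly to the circulants. For finite necklaces, with $N=\max\xi\to\infty$, the distribution function of $\xi(X_{tN^2})/N$ converges to $W(\cdot,\alpha t)$. For the one-way infinite necklace, $\xi(X_{tN^2})/N$ converges in distribution to the absolute value of a centered normal variable of variance $2\alpha t$.*

*Proof.* On the interior of the chain, put $b(v):=\frac12\sum_{u\sim v}(\xi_u-\xi_v)^2-c_d$, and put $b=0$ elsewhere. This function is periodic along the chain and has sum zero over a period of $d+1$ vertices. Each vertex has exactly one neighbor in every other translation class. Hence $Lb=(d+1)b$ away from the ends.

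Let $f(z)=\cos(\omega z/N)$, with $\omega\in\pi\mathbb Z$ in the finite case and $\omega\in\mathbb R$ in the infinite case. Put $F:=f(\xi)+bf''(\xi)/(d+1)$. Since $L\xi=0$, Taylor's formula gives $LF=c_d(\omega/N)^2F+O(N^{-3})$ away from the ends. At the $O(1)$ remaining vertices $LF=O(N^{-2})$, because $f'$ vanishes at the ends. By Lemma 8, for $T\le tN^2$,
$$\partial_T\,\mathbb EF(X_T)=-\alpha(\omega/N)^2\,\mathbb EF(X_T)+O\big(N^{-3}+N^{-2}T^{-1/2}\big).$$
Thus $\mathbb E\cos(\omega\xi(X_{tN^2})/N)\to e^{-\alpha\omega^2t}$. These cosine transforms determine the stated limits. ∎

*Proof of Theorem 4.* We have $c_d/d\ge2/3$ for odd $d\ge3$ and $c_d/d\ge1$ for even $d$, with equality at $d=3$ and $d=4$. Also $8/\pi^2>2/3$ and $16/\pi^2>1$. A regular graph of odd order has even degree, and $W$ is nonincreasing in time. A sequence violating the bound would therefore have a subsequence contradicting Proposition 15 with $N=n$.

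In a necklace, $\max\xi=n-O(1)$ and $|\{v:\xi_v\le r\}|=r+O(1)$ for $0\le r\le\max\xi$. By Lemma 16, sets consisting of the vertices with the smallest values of $\xi$ attain the bound. ∎

*Proof of Corollary 5.* The total variation distance from equilibrium is $\max_S(\mathbb P_x(X_T\in S)-|S|/n)$. The function $\max_z(W(z,s)-z)$ decreases continuously and strictly from $1$ to $0$. Hence Theorem 4 gives (1) in continuous time. Since $0\le e^{-mu}-(1-u)^m\le1/m$ on $[0,1]$, the $m$-step lazy kernel differs entrywise from $p_{m/2}$ by at most $1/m$. For $m$ of order $n^2$, this proves the assertion for the lazy walk.

For (2) and (3), we use the identity $\max_{x,y}p_T(x,y)=\max_x\|p_{T/2}(x,\cdot)\|_2^2$. Let $Y$ be the nonincreasing step function on $[0,1]$ formed by the $N$ largest values of $Np_{tN^2/2}(x,\cdot)$. Our comparison gives $\int_0^zY\le W(z,\alpha t/2)+o(1)$. Both $Y$ and $W_z$ are bounded, nonnegative and nonincreasing. Integrating by parts twice, we obtain
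$$\int_0^1Y^2\le\int_0^1YW_z+o(1)\le\int_0^1W_z^2+o(1)=1+2\sum_{m\ge1}e^{-m^2\pi^2\alpha t}+o(1).$$
With $N=n$, this is the upper bound in (2).

For (3), the values beyond rank $N$ contribute at most $1/N$ to the squared norm, and $2\sum_{m\ge1}e^{-m^2\pi^2\alpha t}\le(\pi\alpha t)^{-1/2}$. Take $N=\lfloor\sqrt{T/t}\rfloor$. Since $\max_{x,y}p_T(x,y)$ is nonincreasing in $T$,
$$\sqrt T\,p_T(x,y)\le(\pi\alpha)^{-1/2}+2\sqrt t+o(1),$$
and we let $t\to0$.

For the lower bounds in (2) and (3), use necklaces. Divide the range of $\xi/N$ into short intervals and apply Cauchy–Schwarz on each. By Lemma 16, the lower limit of $N\|p_{tN^2/2}(x,\cdot)\|_2^2$ is at least the squared $L^2$ norm of the limiting density. This equals $1+2\sum_{m\ge1}e^{-m^2\pi^2\alpha t}$ in the finite case and $(\pi\alpha t)^{-1/2}$ in the infinite case. ∎
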